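\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture}{Conjecture}

\title[Almost complex manifolds with small total Betti number]{Almost complex manifolds with small total Betti number: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hu and Su that the Betti numbers of a closed almost complex manifold of dimension at least $8$ add up to at least four. A congruence for the $\chi_y$ genus shows that total Betti number three in dimension $4m$ forces $2^m$ to divide $\binom{2m}{m}$, so that $m=1$. The proof uses no Bernoulli numbers and no estimates, and it treats all $m\ge 2$ at once.
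\end{abstract}

\maketitle

\section{Introduction}

On a closed symplectic manifold of dimension $2n$, the powers of the symplectic form give $n+1$ independent cohomology classes. The \textit{total Betti number}, that is, the dimension of the rational cohomology, therefore grows with $n$. Complex manifolds behave differently: the Hopf manifold $S^1\times S^{2n-1}$ has total Betti number four for every $n$. Sullivan suggested that one cannot do better, apart from $\CC\PP^1$ and $\CC\PP^2$ (see \cite{AM19,Hu}).

\begin{conjecture}[Sullivan]
Every closed complex manifold of complex dimension $n\ge 3$ has total Betti number at least four.
\end{conjecture}

The case $n=3$ contains the problem of complex structures on $S^6$; see \cite{Engel} for an account of a recently announced construction of such a structure. For $n\ge 4$, integrability turns out to be irrelevant. Albanese and Milivojevi\'c \cite{AM19} excluded almost complex manifolds of total Betti number two in this range, and those of total Betti number three unless the dimension is a large power of two. Hu \cite{Hu} and Su \cite{Su} independently settled the remaining dimensions. The purpose of this note is to give a simpler proof of the whole result, in the form of the two main theorems of \cite{Hu}.

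\begin{theorem}\label{minimalbetti}
No closed almost complex manifold of dimension $2n\ge 8$ has total Betti number less than $4$.
\end{theorem}

\begin{theorem}\label{cobordism}
A closed almost complex manifold of positive dimension and total Betti number $3$ is four-dimensional and complex cobordant to $\CC\PP^2$.
\end{theorem}

As observed in \cite{Hu}, the simply connected examples can then be identified.

\begin{corollary}
A simply connected closed almost complex manifold of total Betti number $3$ is homeomorphic to $\CC\PP^2$. If it is a complex manifold, it is biholomorphic to $\CC\PP^2$.
\end{corollary}

\begin{proof}
By Theorem \ref{cobordism} it is a smooth $4$--manifold whose intersection form has rank one and signature one. Simply connected closed smooth $4$--manifolds with isomorphic intersection forms are homeomorphic \cite[Theorem 1.5]{Freedman}, and $\CC\PP^2$ is the only compact complex surface in its homotopy type \cite[Theorem 5]{Yau}.
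\end{proof}

The earlier proofs that $\dim M=4m$ must equal $4$ in Theorem \ref{cobordism} all write the signature in terms of the Chern numbers $c_m^2$ and $c_{2m}$, and then have to control coefficients built from Bernoulli numbers. Hu eliminates $c_m^2$ by means of the Todd genus, estimates the resulting coefficients with the zeta function, and relies on \cite{AM19} for the dimensions not covered in this way. Su combines a $2$-adic analysis of the signature formula with the divisibility of $c_m^2$ by $((m-1)!)^2$. Li and Lin \cite{LL} give a concise argument on the same lines, valid for stably almost complex manifolds. It uses this divisibility, the von Staudt--Clausen theorem and Legendre's formula, and a separate computation in dimension $8$.

Our argument does not involve $c_m^2$ at all. Let $P(y)$ be Hirzebruch's polynomial $\chi_{-y}(M)$. It has integer coefficients, and $P(1)$ is the Euler characteristic. The gap in the cohomology of $M$ yields the congruence
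\begin{equation}\label{doubling}
P\big((1+u)^2\big)\equiv\Big(1+\frac u2\Big)^{n}P(1+u)\pmod{u^{m+1}},
\end{equation}
where $n=2m$. Since $P(1)=3$ is odd, the coefficient of $u^m$ in $(1+u/2)^{2m}$ must have odd denominator, and this happens only for $m=1$. We establish \eqref{doubling} in Section \ref{sec2} and deduce both theorems in Section \ref{sec3}. No result of \cite{AM19,Hu,LL,Su} is assumed.

Several of the ideas have older sources. It is known that the first Taylor coefficients of $\chi_y$ at $y=-1$ involve only Chern monomials containing one of the highest Chern classes; see Libgober and Wood \cite{LW} and especially Salamon \cite[\S2]{Salamon}. Lemma \ref{expansion} is a closed form of this fact in the presence of a gap. Integrality conditions on the powers of $(e^t-1)/t$, expanded in $u=e^t-1$, go back to the work of Atiyah and Todd \cite{AT} on complex Stiefel manifolds. The comparison of $y$ with $y^2$ is modelled on the use of the Adams operation $\psi^2$ in $K$-theory \cite{Adams}.

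\section{Relation between the $\chi_y$ genus and the Euler characteristic}\label{sec2}

Manifolds are assumed to be nonempty, and cohomology has rational coefficients. From now on $M$ is a closed almost complex manifold of dimension $2n>0$, with complex tangent bundle $T$, Chern classes $c_i\in H^{2i}(M;\QQ)$ and formal Chern roots $x_1,\dots,x_n$. We write $\int_M$ for evaluation of the component of degree $2n$ on the fundamental class. Thus the Euler characteristic is $\chi(M)=\int_M c_n$. The Todd class is $\Td=\prod_i x_i/(1-e^{-x_i})$.

We use the integrality theorem of Atiyah and Hirzebruch (\cite{AH}; see also \cite[\S4]{AS}): \textit{for every complex vector bundle $E$ over $M$, the number $\int_M\ch(E)\Td$ is an integer.} In particular the numbers $\chi^p=\int_M\ch(\Lambda^pT^*)\Td$ are integers. Since $\sum_p(-y)^p\ch(\Lambda^pT^*)=\prod_i(1-ye^{-x_i})$, we obtain
\begin{equation}\label{defP}
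P(y):=\sum_{p=0}^n\chi^p\,(-y)^p=\int_M\prod_{i=1}^n\frac{x_i\,(1-ye^{-x_i})}{1-e^{-x_i}}\ \in\ \ZZ[y],\qquad P(1)=\chi(M).
\end{equation}
Let $f(t)=(e^t-1)/t=1+t/2+\cdots\in\QQ[[t]]$.

\begin{lemma}\label{expansion}
Let $1\le m\le n$, and suppose that $c_{n-j}=0$ for $0<j<m$. Then in $\QQ[[t]]$ we have
\[
P(e^t)\equiv\chi(M)\,f(t)^n\pmod{t^{m+1}}.
\]
\end{lemma}

\begin{proof}
Substituting $1-e^{t-x}=(x-t)f(t-x)$ and $1-e^{-x}=xf(-x)$ in \eqref{defP} gives $P(e^t)=\int_M AB$, where
\[
A=\prod_{i=1}^n(x_i-t)=\sum_{j=0}^n(-t)^jc_{n-j},\qquad B=\prod_{i=1}^n\frac{f(t-x_i)}{f(-x_i)}
\]
are elements of $H^*(M;\QQ)[[t]]$. By hypothesis $A\equiv c_n+(-t)^mc_{n-m}$ modulo $t^{m+1}$, and clearly $B\equiv 1$ modulo $t$. Hence
\[
AB\equiv c_nB+(-t)^mc_{n-m}\pmod{t^{m+1}}.
\]
The class $c_{n-m}$ has degree less than $2n$, so its integral is zero. As $c_n$ has top degree, only the component of $B$ of cohomological degree zero contributes to $c_nB$. That component is $f(t)^n$.
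\end{proof}

\begin{proposition}\label{binomial}
Under the hypothesis of Lemma \ref{expansion}, the congruence \eqref{doubling} holds in $\QQ[[u]]$. If moreover $\chi(M)$ is odd, then $2^j$ divides $\binom nj$ for $1\le j\le m$.
\end{proposition}

\begin{proof}
We have $f(2t)=\frac{1+e^t}{2}f(t)$. So Lemma \ref{expansion}, applied to $2t$ and to $t$, gives
\[
P(e^{2t})\equiv\Big(\frac{1+e^t}{2}\Big)^nP(e^t)\pmod{t^{m+1}}.
\]
The substitution $t=\log(1+u)=u-u^2/2+\cdots$ turns this into \eqref{doubling}.

Now let $\chi(M)$ be odd. Then $P(1+u)$ is an integer polynomial with odd constant term, so every coefficient of the power series $P((1+u)^2)/P(1+u)$ has odd denominator. By \eqref{doubling}, its coefficient of $u^j$ is $2^{-j}\binom nj$ for $j\le m$.
\end{proof}

\section{Proof of main theorems}\label{sec3}

Each component of $M$ is closed and oriented, and so contributes at least two to the total Betti number. Thus the total Betti number is at least two, and $M$ is connected if it is at most three.

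\begin{proof}[Proof of Theorem \ref{cobordism}]
By Poincar\'e duality the nonzero cohomology groups of $M$ are $H^0$, $H^n$ and $H^{2n}$, each of dimension one. A nondegenerate form on a one-dimensional space cannot be skew-symmetric, so $n=2m$ is even and $\chi(M)=3$. For $0<j<m$ the degree of $c_{n-j}$ lies strictly between $n$ and $2n$, so this class vanishes. By Proposition \ref{binomial},
\[
\frac1{2^m}\binom{2m}{m}=\frac{1\cdot3\cdot5\cdots(2m-1)}{m!}
\]
is an integer. The numerator on the right is odd, so $m!$ is odd. Hence $m=1$ and $\dim M=4$.

The cobordism class is found as in \cite{Hu}. We have $\int_Mc_2=3$, and the signature $\frac13\int_M(c_1^2-2c_2)$ is $\pm1$, so $\int_Mc_1^2$ is $3$ or $9$. Since $\chi^0=\frac1{12}\int_M(c_1^2+c_2)$ is an integer, $\int_Mc_1^2=9$. Thus $M$ and $\CC\PP^2$ have the same Chern numbers. By Milnor's theorem \cite{Milnor}, the Chern numbers determine the complex cobordism class.
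\end{proof}

What remains is the classical $K$-theoretic argument for spheres, which was adapted to rational homology spheres in \cite{AM19}. Subtracting the rank from the Chern character removes the need to distinguish even and odd $n$.

\begin{proof}[Proof of Theorem \ref{minimalbetti}]
Total Betti number three is excluded by Theorem \ref{cobordism}. Suppose that the total Betti number is two. Then $\chi(M)=2$ and $c_1=\dots=c_{n-1}=0$. Newton's identities give $\sum_ix_i^k=0$ for $0<k<n$ and $\sum_ix_i^n=(-1)^{n-1}nc_n$. Therefore $\ch(T^*)-n=-c_n/(n-1)!$, and
\[
\chi^1-n\chi^0=\int_M\big(\ch(T^*)-n\big)\Td=-\frac{2}{(n-1)!}.
\]
The left side is an integer, whereas for $n\ge4$ the right side is not.
\end{proof}

\begin{remark}
To obtain $m=1$ we used only the gap in the cohomology and the parity of $\chi(M)$. So the same argument proves Su's theorem \cite{Su} that $\chi(M)$ is even whenever $\dim M=4m\ge8$ and the cohomology is concentrated in degrees $0$, $2m$ and $4m$.

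In fact a gap of logarithmic length suffices. \textit{Let $2^v$ be the largest power of two dividing $n$. If $H^{2j}(M;\QQ)=0$ for $1\le j\le v$, then $\chi(M)$ is even.} Indeed, by Poincar\'e duality the hypothesis of Lemma \ref{expansion} holds with $m=v+1\le n$. If $\chi(M)$ were odd, then $\binom n1,\dots,\binom nv$ would be even by Proposition \ref{binomial}, and so $\binom{n-1}{v}$ would be odd by Pascal's rule. By the same proposition $2^{v+1}$ would divide $(v+1)\binom n{v+1}=n\binom{n-1}{v}$, and hence $n$, contrary to the choice of $v$.
\end{remark}

\end{document}
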